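\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\field}{\mathfrak F}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathscr O}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\title[Hecke Polynomials and Iwahori Invariants]{On the Decomposition of Hecke Polynomials via Iwahori Invariants}
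\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field. Heyer reduced the decomposition of Hecke polynomials over the Hecke algebra of a parabolic $P\subseteq G$ to an injectivity statement, which he proved for non-obtuse $P$. We give a short proof that is uniform in the root system and valid for every $P$: the module in question consists of Iwahori invariants, and Iwahori double cosets are invertible. Heyer's bound on intersections of Cartan and Iwasawa double cosets, the hardest step of his argument, follows as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}\label{subsec:motivation}
A polynomial over a spherical Hecke algebra may acquire factors over the larger, non-commutative Hecke algebra of a parabolic subgroup. The smallest example already contains the idea of this article. Let $\field$ be a non-archimedean local field with valuation ring $\mathcal O$, uniformizer $\pi$, and a residue field of cardinality $q$ and characteristic $p$. Put $K=\GL_2(\mathcal O)$ and consider the formal sums of cosets
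\[
T_+=\bigl(K\begin{psmallmatrix}\pi&0\\0&1\end{psmallmatrix}\bigr),\qquad
T_-=\sum_{\beta\in\mathcal O/\pi}\bigl(K\begin{psmallmatrix}1&\beta\\0&\pi\end{psmallmatrix}\bigr),\qquad
S=\bigl(K\begin{psmallmatrix}\pi&0\\0&\pi\end{psmallmatrix}\bigr).
\]
They belong to the Hecke algebra of the upper triangular group, where $T_+T_-=qS$. Hence
\[
1-(T_++T_-)\,t+qS\,t^2=(1-T_+t)(1-T_-t),
\]
and the left hand side is the usual Hecke polynomial. Now $T_-$ is the local form of the operator $U_p$, which acts on modular forms of level $\Gamma_0(p)$. Accordingly, $T_-$ and all its powers have more symmetry than a general element of the parabolic Hecke algebra: they are fixed by a whole Iwahori subgroup.

Factorizations of this kind were found by Andrianov \cite{And77} for symplectic groups, and by Gritsenko \cite{Gri90,Gri92} for $\GL_n$ and other classical groups. Heyer \cite{Hey22} set up the theory for all connected reductive groups. We show that his main theorem follows quickly from the extra symmetry just observed.

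\subsection{Main results}
Let $G$ be the group of $\field$-points of a connected reductive $\field$-group, $B=UZ$ a minimal parabolic, and $K$ a special parahoric subgroup attached to a point in the apartment of $Z$. Write $K_H=K\cap H$ for subgroups $H\subseteq G$. Let $R$ be a commutative $\Z[1/p]$-algebra. For a parabolic $P=U_PM$ containing $B$ there are algebra homomorphisms
\[
\Hecke_R(K,G)\subseteq\Hecke_R(K_P,P)\subseteq\Hecke_R(K_B,B)\xrightarrow{\ \Theta\ }R[Z/K_Z],
\]
the last of which comes from the projection $B\to Z$. Choose a strictly $M$-positive element $a$. Let $C_P^\pm$ be the centralizer of the double coset $K_Pa^{\pm1}K_P$ in $\Hecke_R(K_P,P)$, and form the $R$-spans of products
\[
\OO_P^+\coloneqq C_P^+.\Hecke_R(K,G),\qquad \OO_P^-\coloneqq\Hecke_R(K,G).C_P^-.
\]

\begin{thmintro}[Theorem~\ref{thm:main}]
For every parabolic $P\supseteq B$, the map $\Theta$ is injective on $\OO_P^-$ and on $\OO_P^+$.
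\end{thmintro}

Injectivity on $\OO_P^-$ is Hypothesis~1.1 of \cite{Hey22}. The main result of that paper, Theorem~1.2, establishes it when $P$ is \emph{non-obtuse}, that is, when $P$ is maximal and no two roots in $U_P$ form an obtuse angle. Intersections of such parabolics are covered by \cite[Proposition~5.16]{Hey22}. Our theorem contains these cases, and it makes Heyer's decomposition theorem unconditional (Theorem~\ref{thm:decomp}). In particular, it applies in types $E_8$, $F_4$, and $G_2$, which have no non-obtuse parabolics.

The proof has two steps. All the Hecke algebras above lie in the $G$-module $\VV=R[K\backslash G]$. Let $I\subseteq K$ be the Iwahori subgroup determined by $B$.
\begin{enumerate}[label=(\arabic*)]
\item One has $\OO_P^-\subseteq\VV^I$. Indeed, $C_P^-$ is fixed by $I$ because of the Iwahori factorization, and $\Hecke_R(K,G)$ acts on $\VV$ by $G$-endomorphisms.
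\item The map $\Theta$ is injective on $\VV^I$. Indeed, an element of the kernel is annihilated by a double coset of $I$, and these are invertible.
\end{enumerate}

The proof in \cite{Hey22} rests on the following estimate, which is obtained there from a classification of the non-obtuse parabolics, an algorithm on root group elements, and separate arguments in types $B$, $C$, and $BC$. We do not need the estimate, but we can recover it from our theorem. The notation is explained in \S\ref{subsec:notation}.

\begin{thmintro}[Theorem~\ref{thm:cosets}; {\cite[Theorem~4.4]{Hey22}}]
Suppose that $P$ is non-obtuse. Let $z\in Z$ be such that $\nu(z)$ is dominant and $\nu(z)\le\nu(a^{-1})$. If $u\in U_P$ and $m\in M$ satisfy $um\in KzK$, then $am\in M^+$ and $aua^{-1}\in K$.
\end{thmintro}

The closest earlier work in method is due to Boumasmoud. He proved that his $\mathbb U$-operators, the analogues of the elements of $C_B^-$, are integral over the spherical Hecke algebra \cite{BouU}. For unramified groups he showed that the operator attached to a cocharacter is a right root of its Hecke polynomial \cite{BouS}. Neither result involves a condition on angles, and the idea of proving such identities at Iwahori level is already present there; for $\GL_n$ see also \cite[\S1.4]{Jan}. Boumasmoud's argument relies on Bernstein's description of the center of the Iwahori--Hecke algebra and on its compatibility with the Satake isomorphism \cite{BouT}. Step~(2) adapts to $\VV$ a classical lemma of Borel and Casselman on Jacquet modules \cite[\S4]{Bor76}, \cite[\S2]{Cas80}.

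Our contribution is the observation that (1) and (2) suffice. Beyond the standard decompositions of $G$ and its parahoric subgroups, the proof uses only the Iwahori--Matsumoto relations. It needs neither Bernstein's presentation and center nor the Satake isomorphism, and not even the commutativity of $\Hecke_R(K,G)$. No result of \cite{Hey22} is used.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts that we quote. The main theorem is proved in \S\ref{sec:iwahori}. The two remaining sections are independent applications: \S\ref{sec:decomp} treats Hecke polynomials, and \S\ref{sec:cosets} treats intersections of double cosets. Statements of \cite{Hey22} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\label{subsec:notation}
We denote algebraic groups over $\field$ by their groups of rational points. Let $Z$ and $N$ be the centralizer and the normalizer of a maximal split torus of $G$. Let $\Phi$ be the relative root system, $W_0=N/Z$ its Weyl group, and $\Phi^+$ the set of roots in the unipotent radical $U$ of the minimal parabolic $B=UZ$. The parahoric subgroup $K$ belongs to a special point of the corresponding apartment.

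Throughout, $P=U_PM$ is a parabolic with $B\subseteq P$ and $Z\subseteq M$. We write $\ol U_P$ for the unipotent radical of the opposite parabolic, $\ol U=\ol U_B$, and $\Phi_M$, $W_{0,M}$ for the root system and Weyl group of $M$. The set $\Phi_P\coloneqq\Phi^+\smallsetminus\Phi_M$ is stable under $W_{0,M}$.

Let $V$ be the real vector space spanned by the coroots. An element $z\in Z$ translates the apartment by a vector $\nu(z)\in V$, and the homomorphism $\nu$ is $N$-equivariant. We call $v\in V$ \emph{dominant} if $\langle\alpha,v\rangle\ge0$ for all $\alpha\in\Phi^+$. The notation $v\le v'$ means that $v'-v$ lies in the cone spanned by the positive coroots.

\subsection{Decompositions}
We use the following facts from Bruhat--Tits theory \cite{BT72,BT84}.
\begin{enumerate}[label=(BT\arabic*)]
\item\label{BT1} One has
\[
G=KB,\qquad K_P=K_{U_P}K_M,\qquad M=K_MZK_M.
\]
The group $K_U$ is pro-$p$, and $K_M\cap N$ surjects onto $W_{0,M}$. The group $K_Z$ is normal in $Z$, with abelian quotient $\Lambda$. See \cite{HR10} and \cite[\S6]{HV15}.

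\item\label{BT2} Each root group $U_\alpha$ has a decreasing, exhaustive, separated filtration by compact open subgroups $U_{\alpha,r}$, $r\in\R$, such that
\[
zU_{\alpha,r}z^{-1}=U_{\alpha,\,r-\langle\alpha,\nu(z)\rangle}\qquad\text{for $z\in Z$.}
\]
The groups $U_{\alpha,0}$ (resp.\ $U_{-\alpha,0}$) with $\alpha\in\Phi_P$ generate $K_{U_P}$ (resp.\ $K_{\ol U_P}$). See \cite[\S3]{Vig16}.

\item\label{BT3} Let $J_P\subseteq K$ be the preimage of the standard parabolic that corresponds to $P$ in the reductive quotient of $K$. Then $I\coloneqq J_B$ is an Iwahori subgroup contained in $J_P$, and there is an Iwahori factorization
\[
J_P=(J_P\cap\ol U_P)\,K_P,\qquad J_P\cap P=K_P.
\]
See \cite[4.6.33, 5.1.32, 5.2.4]{BT84}; this form is recorded in \cite[\S2.3]{BouU}.
\end{enumerate}

\subsection{Positive elements}
Put $M^+\coloneqq\{m\in M\mid mK_{U_P}m^{-1}\subseteq K_{U_P}\}$. This is a union of $K_M$-double cosets. For $z\in Z$, \ref{BT2} gives
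\begin{equation}\label{eq:positive}
z\in M^+\iff\langle\alpha,\nu(z)\rangle\le0\quad\text{for all $\alpha\in\Phi_P$.}
\end{equation}
(If $\langle\alpha,\nu(z)\rangle>0$, then the groups $z^nU_{\alpha,0}z^{-n}$, $n\ge0$, exhaust $U_\alpha$, so they cannot all lie in $K$.) It follows that
\begin{equation}\label{eq:opposite}
m^{-1}K_{\ol U_P}\,m\subseteq K_{\ol U_P}\qquad\text{for all $m\in M^+$.}
\end{equation}
Indeed, $M=K_MZK_M$ reduces this to the case $m\in Z$, where it follows from \eqref{eq:positive} and \ref{BT2}.

An element $a\in Z$ is \emph{strictly $M$-positive} if it is central in $M$ and $\langle\alpha,\nu(a)\rangle<0$ for all $\alpha\in\Phi_P$. Such elements exist \cite[(6.14)]{BK98}. By \ref{BT2}, as $n\to\infty$, the map $x\mapsto a^nxa^{-n}$ contracts compact subsets of $U_P$ to $1$, and $x\mapsto a^{-n}xa^n$ contracts compact subsets of $\ol U_P$ to $1$.

\subsection{Hecke algebras}\label{subsec:Hecke}
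Let $\Gamma$ be a compact open subgroup of a topological group $H$. The Hecke algebra $\Hecke_R(\Gamma,H)=R[\Gamma\backslash H]^\Gamma$ has a basis consisting of the elements $(h)_\Gamma$, where $(h)_\Gamma$ is the sum of the cosets $(\Gamma h')$ contained in $\Gamma h\Gamma$. For every right $R[H]$-module $E$, the invariants $E^\Gamma$ form a unital right $\Hecke_R(\Gamma,H)$-module via
\begin{equation}\label{eq:action}
x\cdot\sum_jr_j(\Gamma h_j)=\sum_jr_j\,xh_j.
\end{equation}
For $E=R[\Gamma\backslash H]$ this is the multiplication of the Hecke algebra. The linear map $\zeta\colon(h)_\Gamma\mapsto(h^{-1})_\Gamma$ is an anti-involution. See \cite[Ch.~3, \S1]{AZ95}.

We recall the Iwahori--Matsumoto relations \cite{IM65}, which hold for general $G$ by \cite[Theorem~2.1]{Vig16}. The double cosets $\tau_w\in\Hecke_R(I,G)$ are indexed by $w\in N/K_Z=W^{\mathrm{aff}}\rtimes\Omega$, where $W^{\mathrm{aff}}$ is a Coxeter group and $\Omega$ is the group of elements of length zero. One has
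\[
\tau_v\tau_w=\tau_{vw}\quad\text{if $\ell(vw)=\ell(v)+\ell(w)$},\qquad\qquad \tau_s^2=(q_s-1)\tau_s+q_s,
\]
where $s$ is a simple reflection and $q_s$ is a power of $p$. Each $\tau_w$ is thus a product of elements $\tau_s$ and $\tau_\omega$ with $\omega\in\Omega$. These have inverses $q_s^{-1}(\tau_s-q_s+1)$ and $\tau_{\omega^{-1}}$. Therefore,
\begin{equation}\label{eq:unit}
(g)_I\in\Hecke_R(I,G)^\times\qquad\text{for all $g\in G$.}
\end{equation}

\subsection{Parabolic Hecke algebras}\label{subsec:parabolic}
Consider the right $G$-module $\VV\coloneqq R[K\backslash G]$. As $G=KP$, we may identify $K_P\backslash P$ with $K\backslash G$, and hence
\[
\Hecke_P\coloneqq\Hecke_R(K_P,P)=\VV^{K_P}.
\]
The usual embeddings become the inclusions $\Hecke_G\subseteq\Hecke_P\subseteq\Hecke_B$. They respect products, because the representatives in \eqref{eq:action} can be chosen in $B$. They also respect $\zeta$: in each of the three algebras, the coefficient of $(Kb)$ in $\zeta(X)$, for $b\in B$, is the coefficient of $(Kb^{-1})$ in $X$.

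By \ref{BT1} there are well-defined linear maps
\begin{align*}
\Theta\colon\VV&\longrightarrow R[\Lambda], & (Kuz)&\longmapsto e^{z} &&(u\in U,\ z\in Z),\\
\pr_P\colon\VV&\longrightarrow\VV, & (Kum)&\longmapsto(Km) &&(u\in U_P,\ m\in M),
\end{align*}
where $e^z\in R[\Lambda]$ is the basis element given by $zK_Z$. We have $\Theta(Xuz)=\Theta(X)e^z$ for $u\in U$ and $z\in Z$. Hence $\Theta$ restricts to an algebra homomorphism on $\Hecke_B$; this is the map $\Theta^B_Z$ of \cite{Hey22}. The map $\pr_P$ is idempotent and $M$-equivariant, and $\Theta\circ\pr_P=\Theta$ because $(Kum)=(Km)\,m^{-1}um$. If $X=\pr_P(X)$, then every coset occurring in $X$ is fixed by $\pr_P$. Thus, for $u\in U_P$ and $m\in M$,
\begin{equation}\label{eq:support}
\text{if $X=\pr_P(X)$ and $(Kum)$ occurs in $X$, then $u\in K$.}
\end{equation}

\begin{defn}
Let $a$ be strictly $M$-positive. We denote by $C_P^\pm$ the centralizer of $(a^{\pm1})_{K_P}$ in $\Hecke_P$, and we put $\OO_P^+\coloneqq C_P^+.\Hecke_G$ and $\OO_P^-\coloneqq\Hecke_G.C_P^-$.
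\end{defn}

Note that $\zeta$ interchanges $C_P^+$ with $C_P^-$, and $\OO_P^+$ with $\OO_P^-$.

\section{Iwahori invariants}\label{sec:iwahori}

Let $a$ be strictly $M$-positive. Since $aK_Pa^{-1}\subseteq K_P$, we have $(a)_{K_P}^n=(a^n)_{K_P}=(Ka^n)$ for $n\ge0$. Let $X=\sum_ir_i(Ku_im_i)\in\Hecke_P$, with $u_i\in U_P$ and $m_i\in M$. As $a$ is central in $M$, formula \eqref{eq:action} gives
\begin{equation}\label{eq:contract}
X\cdot(a^n)_{K_P}=Xa^n\qquad\text{and}\qquad(a^n)_{K_P}\cdot X=\pr_P(X)\,a^n,
\end{equation}
provided that $a^nu_ia^{-n}\in K$ for all $i$. This condition holds for $n\gg0$.

\subsection{The centralizer algebras}
The following description of $C_P^+$ goes back to Andrianov \cite{And77}; see \cite{Hey21} for general groups.

\begin{lem}\label{lem:centralizer}
An element $X\in\Hecke_P$ lies in $C_P^+$ if and only if $X=\pr_P(X)$. In this case $X$ is a linear combination of elements $(m)_{K_P}$ with $m\in M^+$.
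\end{lem}

\begin{proof}
If $X\in C_P^+$, then \eqref{eq:contract} with $n\gg0$ shows $X=\pr_P(X)$. Conversely, if $X=\pr_P(X)$, we can take all $u_i=1$, and \eqref{eq:contract} with $n=1$ shows $X\in C_P^+$. Suppose that $(Km)$, with $m\in M$, occurs in such an $X$. For each $u\in K_{U_P}$, the coset $(Kmu)=(K\,mum^{-1}\,m)$ occurs as well. Hence $mum^{-1}\in K$ by \eqref{eq:support}, that is, $m\in M^+$.
\end{proof}

\begin{prop}\label{prop:invariant}
One has $\OO_P^-\subseteq\VV^I$.
\end{prop}

\begin{proof}
Let $m\in M^+$. The element $(m^{-1})_{K_P}\in\VV$ is the sum of the $K$-cosets in $Km^{-1}K_P$. By \ref{BT3} and \eqref{eq:opposite},
\[
Km^{-1}J_P=K\cdot m^{-1}(J_P\cap\ol U_P)m\cdot m^{-1}K_P=Km^{-1}K_P.
\]
Hence $(m^{-1})_{K_P}$ is fixed by $J_P$, and in particular by $I$. Lemma~\ref{lem:centralizer} now shows $C_P^-=\zeta(C_P^+)\subseteq\VV^I$.

Left multiplication by $D\in\Hecke_G=\VV^K$ on $\Hecke_B$ is the restriction of the endomorphism $(Kg)\mapsto Dg$ of $\VV$. This endomorphism is $G$-equivariant and therefore preserves $\VV^I$.
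\end{proof}

\subsection{The kernel of \texorpdfstring{$\Theta$}{Theta}}
In this subsection $a$ is strictly $Z$-positive, so that \eqref{eq:contract} applies with $P=B$.

\begin{lem}\label{lem:kernel}
Let $X\in\Hecke_B$ with $\Theta(X)=0$. Then $\Theta(\zeta(X))=0$, and $X\cdot(a^{-n})_{K_B}=0$ for $n\gg0$.
\end{lem}

\begin{proof}
The map $\pr_B$ is $\Theta$ followed by $e^z\mapsto(Kz)$. Hence $\pr_B(X)=0$, and \eqref{eq:contract} gives $(a^n)_{K_B}\cdot X=0$ for $n\gg0$. Applying $\zeta$, we obtain
\begin{equation}\label{eq:killed}
\zeta(X)\cdot(a^{-n})_{K_B}=0\qquad\text{for $n\gg0$.}
\end{equation}
The right $K_B$-cosets in $K_Ba^{-n}K_B=K_Ba^{-n}K_U$ form a single orbit of the pro-$p$ group $K_U$. So $\Theta\bigl((a^{-n})_{K_B}\bigr)$ is a power of $p$ times $e^{a^{-n}}$, which is a unit in $R[\Lambda]$. Applying $\Theta$ to \eqref{eq:killed} therefore yields $\Theta(\zeta(X))=0$. We may now replace $X$ by $\zeta(X)$ in \eqref{eq:killed}, which gives the second assertion.
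\end{proof}

\begin{prop}\label{prop:injective}
The map $\Theta$ is injective on $\VV^I$.
\end{prop}

\begin{proof}
Let $X\in\VV^I\subseteq\Hecke_B$ with $\Theta(X)=0$. Take $n$ so large that $X\cdot(a^{-n})_{K_B}=0$ and $a^{-n}(I\cap\ol U)a^n\subseteq I$. By \ref{BT3} we have $Ia^{-n}I=Ia^{-n}K_B$ and $I\cap B=K_B$. Thus, a set of representatives for $K_B\backslash K_Ba^{-n}K_B$ is also one for $I\backslash Ia^{-n}I$. Formula \eqref{eq:action} gives
\[
X\cdot(a^{-n})_I=X\cdot(a^{-n})_{K_B}=0,
\]
where on the left $\Hecke_R(I,G)$ acts on $\VV^I$. As $(a^{-n})_I$ is a unit by \eqref{eq:unit}, we conclude $X=0$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For every parabolic $P\supseteq B$ and every commutative $\Z[1/p]$-algebra $R$, the map $\Theta$ is injective on $\OO_P^-$ and on $\OO_P^+$.
\end{thm}

\begin{proof}
For $\OO_P^-$, combine Propositions~\ref{prop:invariant} and~\ref{prop:injective}. If $X\in\OO_P^+$ and $\Theta(X)=0$, then $\zeta(X)\in\OO_P^-$, and $\Theta(\zeta(X))=0$ by Lemma~\ref{lem:kernel}. Hence $\zeta(X)=0$, and so $X=0$.
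\end{proof}

\begin{rmk*}
Some assumption on $R$ is needed. In the example of \S\ref{subsec:motivation}, the non-zero element $T_-\in C_B^-$ is killed by $\Theta$ if $R$ is a field of characteristic $p$.
\end{rmk*}

\section{Decomposition of Hecke polynomials}\label{sec:decomp}

The variable $t$ is central. For a polynomial or power series $f(t)$ over $\Hecke_B$, we write $f^\Theta(t)$ for its coefficientwise image under $\Theta$.

\subsection{Left roots}

\begin{cor}\label{cor:root}
Let $d(t)=\sum_id_it^i\in\Hecke_G[t]$ and $X\in C_P^+$. If $\Theta(X)$ is a root of $d^\Theta(t)$, then $\sum_iX^id_i=0$ in $\Hecke_P$.
\end{cor}

\begin{proof}
The sum lies in $\OO_P^+$ and is killed by $\Theta$.
\end{proof}

For a strictly $M$-positive $a$, Heyer considers the polynomial $\chi_a(t)\in\Hecke_G[t]$ for which $\chi_a^\Theta(t)$ is the product of the conjugates of $1-e^{a^{-1}}t$ under a twisted action of $W_0$. This product vanishes at $e^a=\Theta\bigl((a)_{K_P}\bigr)$. So $(a)_{K_P}$ is a left root of $\chi_a(t)$, for every $P$. This proves the main theorem of \cite{Hey22} also in its second formulation (Hypothesis~5.10 and Theorem~5.11 there).

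\subsection{The decomposition theorem}
We obtain \cite[Theorem~5.17]{Hey22} without its hypothesis on $P$. The deduction from injectivity is Andrianov's power series argument \cite{And77}, as in \cite{Hey22}.

\begin{thm}\label{thm:decomp}
Let $d(t)\in\Hecke_G[t]$, and let $d^\Theta(t)=\wt f(t)\,\wt g(t)$ be a factorization in $R[\Lambda][t]$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\wt f(t)\in\Theta(C_P^+)[t]$ and $\wt f(0)=1$, or
\item $\wt g(t)\in\Theta(C_P^-)[t]$ and $\wt g(0)=1$.
\end{enumerate}
Then $d(t)=f(t)\,g(t)$ for polynomials $f(t),g(t)\in\Hecke_P[t]$ satisfying
\[
f^\Theta=\wt f,\qquad g^\Theta=\wt g,\qquad\deg f=\deg\wt f,\qquad\deg g=\deg\wt g.
\]
\end{thm}

\begin{proof}
In case (a), lift $\wt f$ to a polynomial $f\in C_P^+[t]$ of the same degree with $f(0)=1$. It is invertible in $C_P^+\llbracket t\rrbracket$. The series $g\coloneqq f^{-1}d$ has coefficients in $\OO_P^+$ and satisfies $g^\Theta=\wt g$. By Theorem~\ref{thm:main}, a coefficient of $g$ vanishes exactly when the corresponding coefficient of $\wt g$ does. So $g$ is a polynomial of degree $\deg\wt g$.

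In case (b), lift $\wt g$ to $g\in C_P^-[t]$ in the same way. The series $f\coloneqq dg^{-1}$ has coefficients in $\OO_P^-$, and Theorem~\ref{thm:main} applies as before.
\end{proof}

\section{Intersections of Cartan and Iwasawa double cosets}\label{sec:cosets}

In this section $P$ is non-obtuse, so that $\langle\alpha,\beta^\vee\rangle\ge0$ for all $\alpha,\beta\in\Phi_P$. We need one more standard fact \cite[Lemma~10.2.1]{HR10}, \cite[6.10]{HV15}: for $z,z'\in Z$ with $\nu(z)$ dominant,
\begin{equation}\label{eq:dominance}
Uz'\cap KzK\ne\varnothing\quad\Longrightarrow\quad\nu(z')\le\nu(z).
\end{equation}
The case $m\in Z$ of the next result is \cite[Theorem~4.4]{Hey22}. The use of a root of maximal height in part (i) is borrowed from the proof of \cite[Lemma~3.1]{Hey22}, but we maximize over $W_{0,M}$ instead of $W_0$.

\begin{thm}\label{thm:cosets}
Let $a$ be strictly $M$-positive, and let $z\in Z$ be such that $\nu(z)$ is dominant and $\nu(z)\le\nu(a^{-1})$. For all $u\in U_P$ and $m\in M$ with $um\in KzK$ one has:
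\begin{enumerate}[label=(\roman*)]
\item $am\in M^+$;
\item $aua^{-1}\in K_P$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The group $K_M$ normalizes $U_P$ and commutes with $a$. Since $M=K_MZK_M$, we may therefore assume $m\in Z$. Let $\alpha\in\Phi_P$, and choose $w\in W_{0,M}$ such that $w\alpha\in\Phi_P$ has maximal height. Then $\langle w\alpha,\beta^\vee\rangle\ge0$ for every $\beta\in\Phi^+$. For $\beta\in\Phi_M$ this holds by maximality, and for $\beta\in\Phi_P$ it holds because $P$ is non-obtuse.

Conjugate $um$ by a representative of $w$ in $K_M$. Then \eqref{eq:dominance} gives $w\nu(m)\le\nu(z)\le-\nu(a)$. As $w$ fixes $\nu(a)$, we obtain $w\nu(am)\le0$, and hence
\[
\langle\alpha,\nu(am)\rangle=\langle w\alpha,w\nu(am)\rangle\le0.
\]
By \eqref{eq:positive}, this proves $am\in M^+$.

(ii) Take $R=\Q$. Write $(z)_K=\sum_i(Ku_im_i)$ with $u_i\in U_P$, $m_i\in M$, and $(u_1,m_1)=(u,m)$. Put
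\[
X\coloneqq(a)_{K_P}\cdot(z)_K=\sum_i(K\,au_ia^{-1}\,am_i)\in\OO_P^+,\qquad
Y\coloneqq\pr_P(X)=\sum_i(Kam_i).
\]
The element $Y$ is fixed by $K_M$, because $X$ is. Each $(Kam_i)$ is fixed by $K_{U_P}$, because $am_i\in M^+$ by (i). So $Y\in\Hecke_P$, and Lemma~\ref{lem:centralizer} shows $Y\in C_P^+\subseteq\OO_P^+$. Since $\Theta(X)=\Theta(Y)$, Theorem~\ref{thm:main} gives $X=Y=\pr_P(X)$. There is no cancellation in the sum defining $X$, so the coset $(K\,aua^{-1}\,am)$ occurs in $X$. Now \eqref{eq:support} yields $aua^{-1}\in K$.
\end{proof}

\begin{thebibliography}{Bou21a}

\bibitem[And77]{And77} A.~N. Andrianov, \emph{On factorization of Hecke polynomials for the symplectic groups of genus $n$}, Math. USSR-Sb. \textbf{33} (1977), 343--373.

\bibitem[AZ95]{AZ95} A.~N. Andrianov and V.~G. Zhuravlev, \emph{Modular forms and Hecke operators}, Amer. Math. Soc., 1995.

\bibitem[Bor76]{Bor76} A.~Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. \textbf{35} (1976), 233--259.

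\bibitem[Bou21a]{BouT} R.~Boumasmoud, \emph{A tale of parahoric--Hecke algebras, Bernstein and Satake homomorphisms}, arXiv:2106.12500.

\bibitem[Bou21b]{BouU} R.~Boumasmoud, \emph{The ring of $\mathbb U$-operators: Definitions and integrality}, arXiv:2106.12516.

\bibitem[Bou21c]{BouS} R.~Boumasmoud, \emph{Seed relations for Eichler--Shimura congruences and Euler systems}, arXiv:2106.12527.

\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT84]{BT84} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[BK98]{BK98} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem[Cas80]{Cas80} W.~Casselman, \emph{The unramified principal series of $p$-adic groups, I. The spherical function}, Compositio Math. \textbf{40} (1980), 387--406.

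\bibitem[Gri90]{Gri90} V.~A. Gritsenko, \emph{Expansion of Hecke polynomials of classical groups}, Math. USSR-Sb. \textbf{65} (1990), 333--356.

\bibitem[Gri92]{Gri92} V.~A. Gritsenko, \emph{Parabolic extensions of the Hecke ring of the general linear group, II}, J. Soviet Math. \textbf{62} (1992), 2869--2882.

\bibitem[HR10]{HR10} T.~J. Haines and S.~Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory \textbf{14} (2010), 264--284.

\bibitem[HV15]{HV15} G.~Henniart and M.-F. Vign\'eras, \emph{A Satake isomorphism for representations modulo $p$ of reductive groups over local fields}, J. Reine Angew. Math. \textbf{701} (2015), 33--75.

\bibitem[Hey21]{Hey21} C.~Heyer, \emph{Localization of the parabolic Hecke algebra at a strictly positive element}, arXiv:2103.16949.

\bibitem[Hey22]{Hey22} C.~Heyer, \emph{On the decomposition of Hecke polynomials over parabolic Hecke algebras}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 941--997; arXiv:2108.04535.

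\bibitem[IM65]{IM65} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Jan11]{Jan} F.~Januszewski, \emph{On $p$-adic $L$-functions for $\GL(n)\times\GL(n-1)$ over totally real fields}, arXiv:1111.1818.

\bibitem[Vig16]{Vig16} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group, I}, Compos. Math. \textbf{152} (2016), 693--753.

\end{thebibliography}

\end{document}
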